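# A short proof of the finite-size corrections for real eigenvalues of elliptic Ginibre matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Lee found the finite-size corrections to the density of real eigenvalues of the real elliptic Ginibre ensemble, in the bulk and at the edge, at both strong and weak non-Hermiticity. We give a short proof of all four expansions that uses no Plancherel–Rotach formulas and no hypergeometric functions. An exact cancellation expresses the density through a single Hermite function. The two bulk expansions then follow from Cauchy's estimate and an energy estimate, and one Taylor expansion gives both edge expansions.

## 1. Introduction

Let $G$ be an $N\times N$ matrix with independent real $\mathcal N(0,1/N)$ entries. For $\tau\in[0,1]$, let $R_N(x)$ be the one-point function (expected density) of the real eigenvalues of
$$\tfrac12\sqrt{1+\tau}\,(G+G^T)+\tfrac12\sqrt{1-\tau}\,(G-G^T).$$
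Throughout, $N$ is even and tends to infinity, $\alpha\ge0$ is fixed, and
$$c=1+\tau,\qquad \mathrm{Ai}_\alpha(\xi)=e^{\alpha^6/12+\alpha^2\xi/2}\,\mathrm{Ai}(\xi+\alpha^4/4).$$
Given a scale $h$, the edge density is
$$\widehat R_N(\xi)=\frac1{Nh}\,R_N\Big(c+\frac{\xi}{Nh}\Big).$$

**Theorem.**

**(i) Bulk, strong non-Hermiticity.** For fixed $\tau\in[0,1)$ and $|x|<c$,
$$R_N(x)=\sqrt{\frac{N}{2\pi(1-\tau^2)}}+O\Big(N^2e^{-N(1-\tau)(1-|x|/c)^2}\Big).$$

**(ii) Bulk, weak non-Hermiticity.** Let $\tau=1-\alpha^2/N$. Locally uniformly in $x\in(-2,2)$,
$$R_N(x)=\Big(N+\frac{\alpha^2}4\Big)\frac{\operatorname{erf}\big(\frac\alpha2\sqrt{4-x^2}\big)}{2\alpha\sqrt\pi}-\frac{3\alpha^2x^2+4-4\alpha^2}{8\pi\sqrt{4-x^2}}\,e^{\alpha^2(x^2-4)/4}+O(N^{-1}).$$
At $\alpha=0$ the first quotient is read as its limit.

**(iii) Edge, strong non-Hermiticity.** Fix $\tau\in[0,1)$ and let $h=(N(1-\tau^2))^{-1/2}$. Then
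$$\begin{aligned}\widehat R_N(\xi)={}&\frac{1-\operatorname{erf}(\sqrt2\,\xi)}{2\sqrt{2\pi}}+\frac{e^{-\xi^2}(1+\operatorname{erf}\xi)}{4\sqrt\pi}\\
&+\frac{\sqrt{1-\tau^2}}{12\pi(1-\tau)^2\sqrt N}\,(c\xi^2-3)\,e^{-2\xi^2}\Big(1+\sqrt\pi\,\xi e^{\xi^2}(1+\operatorname{erf}\xi)\Big)+O(N^{-1}).\end{aligned}$$

**(iv) Edge, weak non-Hermiticity.** Let $h=N^{-1/3}$ and $\tau=1-\alpha^2h$. Write $a=\alpha^2$, $A=\mathrm{Ai}_\alpha$ and $p=a^3+2a\xi+2$. Then
$$\begin{aligned}\widehat R_N(\xi)={}&\int_\xi^\infty A^2\,dt+\frac{A(\xi)}2\Big(1-\int_\xi^\infty A\,dt\Big)\\
&+h\bigg[-\frac p8A(\xi)^2+\int_\xi^\infty\frac{a^2t+a}2A^2\,dt-\frac{a^2}8A(\xi)\int_\xi^\infty tA\,dt\\
&\qquad\quad+\frac{pA'(\xi)+(a^2\xi+2a)A(\xi)}8\Big(1-\int_\xi^\infty A\,dt\Big)\bigg]+O(N^{-2/3}).\end{aligned}$$

Parts (iii) and (iv) hold uniformly on every half-line $\xi\ge-M$.

### Previous work

These expansions are Theorems 1.1 and 1.5 of Byun and Lee [BL]. The leading terms of (i) and (iii) are due to Forrester and Nagao [FN]. That of (ii) was predicted by Efetov [E] and proved in [BKLL], and that of (iv) is due to Akemann and Phillips [AP]. For $\tau=1$, first corrections were studied in [FFG], and Bornemann [B] obtained edge expansions to all orders. The region outside the limiting spectrum is treated in [BLO].

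For general $\tau$, the only proof of the theorem that I know is the one in [BL]. It expands the two summands of formula (1) below separately in each of the four regimes. It uses Plancherel–Rotach expansions in the oscillatory, critical and exponential regions, the error bounds of [SNWW], and hypergeometric transformations. It treats $\tau=0$ separately.

### What is new

The contribution is the proof, which has three steps.

1. Lemma 1 rewrites (1) in terms of one Hermite function. Part (i) is then Cauchy's estimate.
2. Lemma 2 shows that the oscillations in the new formula cancel, without computing them. This gives (ii), by way of the compact form (12).
3. Lemma 3 is a single contour estimate that gives both (iii) and (iv).

The statement also becomes slightly stronger. In [BL] the exponential rate in (i) is unspecified, the error in (iv) is $O(N^{-2/3+\epsilon})$, and the edge expansions are uniform on compact sets.

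### Inputs

We use Stirling's formula, the generating function and differential equation of the Hermite polynomials $H_k$, and the contour integral and decay of $\mathrm{Ai}$.

The only random-matrix input is the exact formula of Forrester and Nagao [FN], which is also the starting point of [BL, (2.1)–(2.3)]. Put
$$f_k(y)=e^{-y^2/(2c)}\,(\tau/2)^{k/2}H_k\big(y/\sqrt{2\tau}\big),$$
read as $e^{-y^2/2}y^k$ when $\tau=0$. For even $N$,
$$R_N(x)=\sqrt{\frac N{2\pi}}\bigg[\sum_{k=0}^{N-2}\frac{f_k(\sqrt Nx)^2}{k!}+\frac{f_{N-1}(\sqrt Nx)}{c\,(N-2)!}\int_0^{\sqrt Nx}f_{N-2}(y)\,dy\bigg].\tag{1}$$
The case $\tau=0$ goes back to [EKS], and $\tau=1$ is the classical GOE formula.

## 2. Reduction to one Hermite function

Put $\lambda=2N-1$. We define two constants and record their Stirling expansions:
$$K=\frac{(N-1)!!}{(N-2)!!}=\sqrt{\frac\lambda\pi}\,\big(1+O(N^{-2})\big),\qquad \Lambda^2=\frac{N!\,e^N}{N^N}=\sqrt{2\pi N}\,\big(1+O(N^{-1})\big).\tag{2}$$

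Let $\phi_k(v)=f_k(cv)/\sqrt{k!}$. The Hermite generating function reads
$$W(v,t):=\sum_{k\ge0}\phi_k(v)\frac{t^k}{\sqrt{k!}}=\exp\Big(\frac{t^2}2-\frac c2(v-t)^2\Big).\tag{3}$$
Write $\phi=\phi_{N-1}$, which is an odd function, and $\chi=\sqrt{N-1}\,\phi_{N-2}$. Then (1) becomes
$$R_N(x)=\sqrt{\frac N{2\pi}}\;S\Big(\frac{\sqrt N\,x}c\Big),\qquad S(v)=\sum_{k=0}^{N-2}\phi_k(v)^2+\phi(v)\int_0^v\chi\,ds.\tag{4}$$

**Lemma 1.** For all $\tau\in[0,1]$ and $v\in\mathbb R$,
$$S(v)=S(0)-2\int_0^v s\phi^2\,ds+\phi(v)\int_0^v s\phi\,ds\tag{5}$$
and
$$S(v)=2\int_v^\infty s\phi^2\,ds+\phi(v)\bigg(\sqrt{\frac{\pi K}{2c}}-\int_v^\infty s\phi\,ds\bigg).\tag{6}$$

*Proof.* Comparing coefficients in $\partial_vW=(t-\partial_t)W$ and in $tW=vW+c^{-1}\partial_vW$ gives
$$\phi_k'=\sqrt k\,\phi_{k-1}-\sqrt{k+1}\,\phi_{k+1},\qquad \chi=v\phi+\phi'/c.$$
By the first relation, the derivative of the sum in (4) telescopes to $-2\phi\chi$. This step is the identity of [LR, BKLL]. Hence
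$$S(v)=S(0)-2\int_0^v\phi\chi\,ds+\phi(v)\int_0^v\chi\,ds.$$
Now insert the second relation. Since $\phi(0)=0$, the term $\phi'/c$ contributes $-\phi^2/c+\phi^2/c=0$. This proves (5).

By (4), $S(v)\to0$ as $v\to\infty$, so $S(0)=2\int_0^\infty s\phi^2\,ds$. The coefficient of $t^{N-1}$ in the Gaussian integral $\int_{\mathbb R}sW(s,t)\,ds=\sqrt{2\pi/c}\;te^{t^2/2}$ gives $2\int_0^\infty s\phi\,ds=\sqrt{2\pi K/c}$. This proves (6). ∎

Let $b_j=4^{-j}\binom{2j}j$, so that $K=(N-1)b_{N/2-1}$. From $W(0,t)=e^{-\tau t^2/2}$ and $\phi'(0)=c\chi(0)$ we get
$$S(0)=\sum_{j<N/2}b_j\tau^{2j},\qquad \phi'(0)^2=c^2K\tau^{N-2}.\tag{7}$$

## 3. Proof of (i)

Cauchy's formula applied to (3), with $t=\sqrt N z$, gives $\phi(\sqrt N u)=\Lambda F(u)$, where
$$F(u)=\frac1{2\pi i}\oint\exp\Big(\frac N2\big[z^2-1-c(u-z)^2\big]\Big)\frac{dz}{z^N}.\tag{8}$$
For real $u$ and $|z|=1$, the integrand has modulus
$$\exp\Big(-\frac N2\big[c\,(u-\operatorname{Re}z)^2+(1-\tau)(\operatorname{Im}z)^2\big]\Big).\tag{9}$$
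The bracket in (9) is at least $(1-\tau)|u-z|^2\ge(1-\tau)(1-|u|)^2$.

Take $u=x/c\in(-1,1)$. Then $|\phi(s)|\le\Lambda e^{-N(1-\tau)(1-|u|)^2/2}$ for $|s|\le\sqrt N|u|$, and (5) gives
$$|S(\sqrt Nu)-S(0)|\le\tfrac32N\Lambda^2e^{-N(1-\tau)(1-|u|)^2}.$$
By (7) and the binomial series, $S(0)=(1-\tau^2)^{-1/2}+O(\tau^N)$. Since $\tau^N\le e^{-N(1-\tau)}$, part (i) follows from (2) and (4). ∎

## 4. Proof of (ii)

**Lemma 2.** Let $I=[-y_0,y_0]\subset(-1,1)$ and $r(y)=(1-y^2)^{-1/2}$. Let $\psi$ solve
$$r^2\psi''=-\lambda^2\psi,\qquad\psi(0)=0,\qquad\psi'(0)=\lambda.$$
As $\lambda\to\infty$, uniformly for $y\in I$ and for $w$ in a bounded subset of $C^2(I)$,
$$2\int_0^y s\,(w\psi)^2\,ds-(w\psi)(y)\int_0^y s\,w\psi\,ds=\int_0^y s\,w^2r\,ds+O(\lambda^{-2}).$$

*Proof.* We use the classical adiabatic invariant of a slowly varying oscillator, with its correction terms (compare [L]):
$$E=r\psi'^2+\lambda^2\psi^2/r-r'\psi\psi'+\tfrac12r''\psi^2.$$
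The differential equation gives $E'=\frac12r'''\psi^2$. For large $\lambda$ we have $E\ge\frac12(\psi'^2+\lambda^2\psi^2/r)>0$ on $I$, so $E'/E=O(\lambda^{-2})$. Since $E(0)=\lambda^2$, it follows that
$$E=\lambda^2+O(1),\qquad\psi=O(1).$$
Multiply the first estimate by $r$ and use $r^2\psi'^2=r^2(\psi\psi')'+\lambda^2\psi^2$. This gives
$$2\lambda^2\psi^2=\lambda^2r-r^2(\psi\psi')'+rr'\psi\psi'+O(1).$$

If $\kappa$ is bounded in $C^1(I)$, then $\int_0^y\kappa\psi'$ and $\int_0^y\kappa\psi\psi'$ are $O(1)$, by integration by parts and $\psi=O(1)$. Integrate the last display against $sw^2$, and integrate $\lambda^2\psi=-r^2\psi''$ against $sw$. One integration by parts in each case gives
$$\begin{aligned}2\lambda^2\int_0^y sw^2\psi^2\,ds&=\lambda^2\int_0^y sw^2r\,ds-y\,w^2r^2\psi\psi'+O(1),\\
\lambda^2\int_0^y sw\psi\,ds&=-y\,w\,r^2\psi'+O(1).\end{aligned}$$
Subtract $(w\psi)(y)$ times the second line from the first. The terms containing $\psi\psi'$ cancel. ∎

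Now let $\tau=1-\alpha^2/N=e^{-\ell}$, and put $\sigma=\sqrt{2\tau\lambda}/c$ and $\beta=\lambda(1-\tau)/c$. Write $X\simeq Y$ for $X=Y(1+O(N^{-2}))$. Since $\ell=O(1/N)$,
$$\beta=\lambda\tanh\frac\ell2=\frac{\lambda\ell}2+O(N^{-2}),\qquad\frac{4\tau}{c^2}=\cosh^{-2}\frac\ell2\simeq1.$$
In particular $\beta$ is bounded.

**The increment $S-S(0)$.** By Hermite's equation, the function $\psi$ of Lemma 2 is a multiple of $e^{-\lambda y^2/2}H_{N-1}(\sqrt\lambda\,y)$. Therefore $\phi(\sigma y)=De^{\beta y^2/2}\psi(y)$ with $D=\sigma\phi'(0)/\lambda$. By (7),
$$\sigma^2D^2=4K\tau^N/c^2\simeq K\tau^{-1/2}e^{-\beta}.$$
Apply (5) and Lemma 2 with $w=e^{\beta y^2/2}$, and substitute $t=\sqrt{1-s^2}$:
$$S(\sigma y)=S(0)-\frac K{\sqrt\tau}\bigg(\int_{\sqrt{1-y^2}}^1e^{-\beta t^2}dt+O(N^{-2})\bigg).\tag{10}$$

**The value $S(0)$.** Let $T(\tau)$ be the sum in (7). Since $(2j+2)b_{j+1}=(2j+1)b_j$, it satisfies $(1-\tau^2)T'-\tau T=-K\tau^{N-1}$. For $\tau<1$, integrate this equation and substitute $s=e^{-\ell t^2}$:
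$$T(\tau)=\frac K{\sqrt{1-\tau^2}}\int_\tau^1\frac{s^{N-1}\,ds}{\sqrt{1-s^2}}=\frac K{\sqrt\tau}\int_0^1e^{-\lambda\ell t^2/2}\sqrt{\frac{\ell}{\sinh\ell}\cdot\frac{\ell t^2}{\sinh(\ell t^2)}}\;dt.$$
Hence
$$S(0)\simeq\frac K{\sqrt\tau}\int_0^1e^{-\beta t^2}dt.\tag{11}$$
This also holds for $\tau=1$, where the equation gives $T(1)=K$.

**Conclusion.** Take $y=x\sqrt{N/(2\tau\lambda)}$. It tends to $x/2$, so it stays in a compact subset of $(-1,1)$. Combine (2), (4), (10) and (11), and rescale $t$ by $\sqrt{cN/\lambda}$:
$$R_N(x)=\frac N\pi\sqrt{\frac c{2\tau}}\int_0^{q}e^{-\alpha^2t^2}dt+O(N^{-1}),\qquad q=\sqrt{\frac1c\Big(2-\frac1N-\frac{x^2}{2\tau}\Big)}.\tag{12}$$
Finally,
$$\sqrt{\frac c{2\tau}}=1+\frac{\alpha^2}{4N}+O(N^{-2}),\qquad q=\frac{\sqrt{4-x^2}}2-\frac{3\alpha^2x^2+4-4\alpha^2}{8N\sqrt{4-x^2}}+O(N^{-2}).$$
Inserting these into (12) gives (ii). ∎

## 5. Proof of (iii) and (iv)

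All estimates in this section are uniform for $\xi\ge-M$. We write $\langle\xi\rangle=1+|\xi|$, and an integral without limits means $\int_\xi^\infty dt$. Put
$$\delta=\frac1{cNh},\qquad\eta=\frac\delta{2h},\qquad g(\xi)=\sqrt{\frac2c}\;\frac{F(1+\delta\xi)}h.$$
Substituting $s=\sqrt N(1+\delta t)$ in (6) gives the exact formula
$$\widehat R_N(\xi)=\frac{\Lambda^2}{\sqrt{2\pi N}}\bigg[\int(1+\delta t)g^2+\frac{g(\xi)}2\Big(\frac{\sqrt{\pi K}}\Lambda-\int(1+\delta t)g\Big)\bigg].\tag{13}$$
By (2), both $\Lambda^2/\sqrt{2\pi N}$ and $\sqrt{\pi K}/\Lambda$ are $1+O(N^{-1})=1+O(h^2)$. It remains to expand $g$.

### 5.1 Expansion of $g$

With $u=1+\delta\xi$ and $z=1-h\zeta$, the integrand of (8) equals $\exp(-\eta\xi^2-\xi\zeta+\Phi(\zeta))$, where
$$\Phi(\zeta)=\frac{N(1-\tau)h^2}2\,\zeta^2+N\int_0^{h\zeta}\frac{s^2\,ds}{1-s}.\tag{14}$$
Let $P+hQ$ be the first two terms of $\Phi$ in powers of $h$. Let $\Gamma$ consist of the rays $\arg\zeta=\pm\pi/3$, oriented upwards, and set
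$$J(\xi)=\frac1{2\pi i}\int_\Gamma e^{P(\zeta)-\xi\zeta}\,d\zeta.$$
In the two regimes these quantities are as follows.

| | $\delta$ | $\eta$ | $P$ | $Q$ | $J$ |
|---|---|---|---|---|---|
| (iii) | $(1-\tau)h$ | $\frac{1-\tau}2$ | $\frac{\zeta^2}{2c}$ | $\frac{\zeta^3}{3(1-\tau^2)}$ | $\sqrt{\frac c{2\pi}}\,e^{-c\xi^2/2}$ |
| (iv) | $\frac{h^2}c$ | $\frac h{2c}$ | $\frac{a\zeta^2}2+\frac{\zeta^3}3$ | $\frac{\zeta^4}4$ | $\mathrm{Ai}_\alpha(\xi)$ |

To evaluate $J$ in (iii), rotate $\Gamma$ onto the imaginary axis. In (iv), the shift $\zeta\mapsto\zeta-a/2$ gives Airy's integral.

**Lemma 3.** In both regimes,
$$h^{-1}F(1+\delta\xi)=e^{-\eta\xi^2}\big(1+hQ(-\partial_\xi)\big)J(\xi)+O\big(h^2\langle\xi\rangle^{-5}\big).$$

*Proof.* In (8), take the unit circle and replace its arc $|\arg z|\le\pi/3$ by the two chords joining $1$ to $e^{\pm i\pi/3}$.

On the remaining arc, $\operatorname{Re}z\le\frac12$. For large $N$, (9) bounds the integrand there by
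$$e^{-N(1/2+\delta\xi)^2/2}\le e^{-N/8-N\delta\xi/2}=O(e^{-N/9-\xi}),$$
because $2\le N\delta=o(N)$. So the arc is negligible.

The chords correspond to the part of $\Gamma$ where $\rho:=|\zeta|\le1/h$. The sign in $dz=-h\,d\zeta$ compensates for the reversed orientation. On the chords, $\operatorname{Re}z\ge\frac12$ and $|z|\le1$, so $\operatorname{Re}(1/z)\ge\frac12$ and $|1/z|\le2$.

Apply these two inequalities to $z=1-s$ in (14). Since $\zeta^3=-\rho^3$ on $\Gamma$, the first gives
$$\operatorname{Re}\Phi\le-\tfrac14N(1-\tau)h^2\rho^2-\tfrac16Nh^3\rho^3.$$
The first term is $-\rho^2/(4c)$ in (iii), and the second is $-\rho^3/6$ in (iv). So in both regimes $e^\Phi=O(e^{-\rho^2/8})$. The same bound holds for $e^P$ on all of $\Gamma$.

Let $d=\deg Q\in\{3,4\}$. The second inequality and the finite geometric series for $1/(1-s)$ give
$$\Phi-P=O(h\rho^d),\qquad\Phi-P-hQ=O(h^2\rho^{d+1}).$$
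By Taylor's formula, $|e^\Phi-e^P(1+\Phi-P)|\le|\Phi-P|^2\max(|e^\Phi|,|e^P|)$. Hence
$$\mathbf 1_{\{\rho\le1/h\}}\,e^\Phi-e^P(1+hQ)=O\big(h^2\rho^4e^{-\rho^2/9}\big).$$
This holds for $\rho>1/h$ as well, since there $1<h^2\rho^2$.

Multiply by $e^{-\eta\xi^2-\xi\zeta}$, whose modulus is at most $e^{-\xi\rho/2}$, and integrate over $\Gamma$. The lemma follows from
$$\int_0^\infty\rho^4e^{-\rho^2/9-\xi\rho/2}\,d\rho=O(\langle\xi\rangle^{-5}).\qquad∎$$

In both regimes, Lemma 3 gives an expansion
$$g=A+hB+O\big(h^2\langle\xi\rangle^{-5}\big),\tag{15}$$
where $A$ and $B$ decay faster than any power at $+\infty$.

In (iii), differentiating the Gaussian three times gives
$$A=\frac{e^{-\xi^2}}{\sqrt\pi},\qquad B=\mu\,(c\xi^3-3\xi)A,\qquad\mu=\frac c{3(1-\tau)}.$$

In (iv), we have $\sqrt{2/c}\;e^{-\eta\xi^2}=1+\frac h4(a-\xi^2)+O(h^2\langle\xi\rangle^4)$, and all derivatives of $\mathrm{Ai}_\alpha$ decay faster than any power at $+\infty$. Therefore
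$$A=\mathrm{Ai}_\alpha,\qquad B=\tfrac14\big(A''''+(a-\xi^2)A\big)=\tfrac14\big(pA'+(a^2\xi+2a)A\big).$$
The last equality uses Airy's equation in the form $A''=aA'+\xi A$.

### 5.2 Conclusion

Insert (15) into (13). The error in (15) is integrable against $1+|t|$. The terms containing $\delta$ contribute
$$\delta\Big(\int tA^2-\frac A2\int tA\Big)+O(h^2).$$
In (iii) the bracket equals $A^2/4-A^2/4=0$, and in (iv) $\delta=O(h^2)$. So in both regimes
$$\widehat R_N=\int A^2+\frac A2\Big(1-\int A\Big)+h\bigg[2\int AB-\frac A2\int B+\frac B2\Big(1-\int A\Big)\bigg]+O(h^2).\tag{16}$$

**Regime (iii).** We have $\int A^2=(1-\operatorname{erf}(\sqrt2\,\xi))/(2\sqrt{2\pi})$ and $1-\int A=(1+\operatorname{erf}\xi)/2$, which gives the leading term. For the correction, use
$$\int(ct^3-3t)e^{-kt^2}=\frac{c\xi^2-3+c/k}{2k}\,e^{-k\xi^2}\qquad(k=1,2).$$
The square bracket in (16) becomes
$$\frac\mu4\,(c\xi^2-3)\big(A^2+\xi A\,(1+\operatorname{erf}\xi)\big).$$
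Since $h\mu/4=\sqrt{1-\tau^2}\big/\big(12(1-\tau)^2\sqrt N\big)$, this is (iii).

**Regime (iv).** Since $p'=2a$, integration by parts gives
$$2\int AB=-\frac p4A^2+\int\frac{a^2t+a}2A^2,\qquad\int B=-\frac p4A+\frac{a^2}4\int tA.$$
Substituting these into (16) gives (iv). This completes the proof of the theorem. ∎
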